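# CHIRAL LATTICE WESS-ZUMINO-WITTEN MODEL AT INTEGER LEVEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falceto and Gawędzki solved the chiral lattice $SL(2)$ Wess-Zumino-Witten model for generic momenta. At the integer momenta of the continuum theory, irreducibility of their modules remained a conjecture and their fields violated the exchange relations. We solve the model at integer momenta for every simple Lie algebra and every positive integer level. The main result is that, on an odd number of sites, the restricted lattice Kac-Moody algebra is the tensor product of a full matrix algebra with its one-site version. We deduce the irreducibility conjecture and construct a state space, unique up to multiplicities, on which the exchange relations hold exactly. We also define the fusion of two lattices and implement the lattice conformal transformations by functions of the currents.

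## 1. Introduction

The quantum group symmetry of the Wess-Zumino-Witten (WZW) model becomes manifest when the currents are replaced by parallel transports along the links of a lattice. These generate the lattice Kac-Moody algebra $\mathcal K_N$ of [1]. Falceto and Gawędzki [2] represented the $sl(2)$ algebra, for odd $N$, by deformed free fields. For generic momenta they obtained chiral fields with $R$-matrix exchange relations.

At integer momenta their solution is incomplete. Irreducibility of the modules produced by their Bernard-Felder complexes was only conjectured. The fields violate the exchange relations on these modules, and a larger state space was asked for. Fusion was available only when one of the two lattices has a single site. There was no Sugawara construction, see also [3].

Later work mostly concerns a different algebra, which contains gauge generators at the sites and describes both chiralities. Its representations and fusion were found in [4], and its vertex operators in [5], for semisimple modular Hopf algebras. It is a form of the Hopf spin chain of [6], extended to quasi-Hopf algebras in [7]. For the chiral $sl(2)$ algebra, Faddeev and Volkov [8] split the currents into triangular factors and wrote the shift as a product of local terms, leaving the periodic boundary condition aside. Representations of closely related skein and graph algebras were studied at roots of unity of odd order in [9] for $sl(2)$, and in [10] for general Lie algebras and one boundary vertex. The deformation parameter of [2] has even order. To our knowledge, none of these works settles its conjecture or its question about the state space.

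We treat the chiral algebra for any simple Lie algebra, without truncating the non-semisimple quantum group $u$. Section 2 develops the Gauss decomposition of a lattice current, extending the splitting of [8]. In Section 3 we prove that, for odd $N$,
$$\bar{\mathcal K}_N\cong{\rm End}\,W\otimes\bar{\mathcal K}_1,\qquad \dim W=(\dim u)^{(N-1)/2},$$
where the bar denotes the restricted, finite-dimensional algebra. The key step is that an open chain with an even number of links generates a full matrix algebra. The last link is then decoupled by a device that goes back to [11], [12]. Section 4 proves the conjecture of [2]. Section 5 constructs the chiral fields. They require indecomposable modules, as the continuum analysis of [13] suggests. Section 6 gives a chiral counterpart of the fusion of [4], and Section 7 treats the conformal transformations.

The local Sugawara factor is obtained from the Skolem-Noether theorem, and we have no closed formula for it. Even $N$, unitarity and the continuum limit are not discussed.

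## 2. Quantum group and link variables

### 2.a. Small quantum group

Let $\mathfrak g$ be a simple Lie algebra with long roots of square 2, and let $k$ be a positive integer. Put
$$q^x=\exp\frac{\pi ix}{k+h^\vee},\qquad \chi(\mu,\nu)=q^{-(\mu,\nu)} .$$
Let $\Lambda$ be the weight lattice divided by the radical of $\chi$. The small quantum group $u$ has generators $E_i,F_i$ and $K_\mu$, $\mu\in\Lambda$. Here $K_\mu$ acts on weight $\nu$ by $\chi(\mu,\nu)$, and
$$\Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_{\alpha_i}^{-1}\otimes F_i .$$
The $E_i$ generate a Nichols algebra, and $u$ is the Drinfeld double of its Borel part with the two copies of $u_0=\mathbb C[\Lambda]$ identified. We use the following standard facts [14], [15].

(i) The algebra $u$ is finite-dimensional and graded by the root lattice. One has $u=n_+\otimes u_0\otimes n_-$, with $n_+=\langle E_i\rangle$ and $n_-=\langle K_{\alpha_i}F_i\rangle$. The Borel parts $u_\pm=n_\pm u_0$ have Hopf projections $\pi$ onto $u_0$. Inside $u_\pm$, the condition $(\pi\otimes1)\Delta x=1\otimes x$ defines $n_\pm$. The condition $(1\otimes\pi)\Delta x=x\otimes1$ defines $\langle K_{\alpha_i}^{-1}E_i\rangle$ and $\langle F_i\rangle$.

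(ii) The $R$-matrix has degree zero and is the canonical element of a non-degenerate pairing of $u_+$ with $u_-$. It factors as $R=R_0\bar R$, with $\bar R\in\langle E_i\rangle\otimes\langle F_i\rangle$ and $R_0=\sum_\mu e_\mu\otimes K_\mu$, where $e_\mu$ projects on weight $\mu$. Both $R^+=R$ and $R^-=R_{21}^{-1}$ satisfy
$$R^\pm\Delta(x)=\Delta'(x)R^\pm,\qquad(\Delta\otimes1)R^\pm=R^\pm_{13}R^\pm_{23},\qquad(1\otimes\Delta)R^\pm=R^\pm_{13}R^\pm_{12}.$$

(iii) The ribbon element $v$ is central, has degree zero, and obeys $\Delta v=(R_{21}R)^{-1}v\otimes v$. It acts by $q^{(\lambda,\lambda+2\rho)}$ on the simple module $L(\lambda)$ of highest weight $\lambda\in\Lambda$.

### 2.b. Gauss decomposition

Let $\mathcal A$ be an algebra and $X\in u\otimes\mathcal A$. We call the factor $u$ the auxiliary leg of $X$, and the elements $(\xi\otimes1)X$, $\xi\in u^*$, its components. The symbols $\Delta,\epsilon,\pi,K_\mu,v$ act on the auxiliary leg, and $X_1,X_2$ have their usual meaning. Two such elements are said to commute if their components do.

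A *link* is an element $J\in u\otimes\mathcal A$ with
$$J_1J_2=R\,\Delta J,\qquad \epsilon J=1 .\tag{2.1}$$
It satisfies the familiar relation
$$J_1J_2=R\,J_2J_1R^- .\tag{2.2}$$
The universal algebra $\mathcal O_1$ of one link is spanned by the components of $J$. Hence $\dim\mathcal O_1\le\dim u$.

A *Gauss pair* consists of $B\in u_+\otimes\mathcal A$ and $C\in u_-\otimes\mathcal A$ with
$$B_1B_2=\Delta'B,\qquad C_1C_2=\Delta C,\qquad C_1B_2=B_2R^-C_1,\qquad \epsilon B=\epsilon C=1 .\tag{2.3}$$
Both are invertible. By (ii), the universal algebra $\mathcal L$ of these relations is a Heisenberg double of $u_+$. It is therefore a full matrix algebra, of dimension $(\dim u_+)^2=|\Lambda|\dim u$ ([16], Corollary 9.4.3).

For a Gauss pair, $B_1C_1B_2C_2=R^-\Delta(BC)$. Since $v_1v_2R^-=R\,\Delta v$, the element $J=vBC$ is a link. Relations (2.3) also give
$$B_1J_2=R\,J_2B_1,\qquad C_1J_2=J_2C_1R^- .\tag{2.4}$$
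Write $b=\pi B=\sum e_\mu\otimes b_\mu$ and $c=\pi C=\sum e_\mu\otimes c_\mu$. The $b_\mu$ and the $c_\mu$ are representations of $\Lambda$. Applying $\pi$ to (2.3) and (2.4), we find
$$b_\mu Jb_\mu^{-1}=K_\mu J,\qquad c_\mu Jc_\mu^{-1}=JK_\mu^{-1},\qquad b_\mu Cb_\mu^{-1}=K_\mu C .\tag{2.5}$$

Put $X=Bb^{-1}$, $T=bc$ and $Y=c^{-1}C$. By (i) and (2.3), their auxiliary legs lie in $n_+$, $u_0$ and $n_-$. The triangular decomposition of $u$ then shows that their components are among those of $J=vXTY$.

Let $\Lambda$ act on $\mathcal O_1$ by either of the first two formulae in (2.5). The resulting homomorphism $\mathcal O_1\rtimes\Lambda\to\mathcal L$ is onto, by the last remark. Comparing dimensions, it is an isomorphism. This proves the following.

*Every link is invertible and has a decomposition $J=vXTY$ in the algebra generated by its components. The components $T_\mu$ of $T$ obey*
$$T_\mu JT_\mu^{-1}=K_\mu JK_\mu^{-1},\qquad T_\mu T_\nu=\chi(\mu,\nu)^{-1}T_{\mu+\nu}.\tag{2.6}$$
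*If $b_\mu\in\mathcal A$ is a representation of $\Lambda$ with $b_\mu Jb_\mu^{-1}=K_\mu J$, then $B=Xb$ and $C=b^{-1}TY$ form a Gauss pair.*

Since $u_+\cap u_-=u_0$, two factorizations of an element into invertible upper and lower factors differ by an element of $u_0\otimes\mathcal A$. So $T$ is unique, and a factorization is determined by $\pi B$.

### 2.c. Neighbouring links

We write $J\prec J'$ if
$$J_1J'_2=J'_2R^{-1}J_1,\qquad\text{or equivalently}\qquad J'_1R^-J_2=J_2J'_1 .\tag{2.7}$$
Let $J$ be a link and $J''\prec J\prec J'$, with $J'$ and $J''$ invertible. Then
$$J_2'^{-1}J_1J'_2=R^{-1}J_1,\qquad J''_1J_2J_1''^{-1}=J_2R^{-1}.$$
As $R^{-1}\in u_+\otimes u_-$, the first conjugation changes only the upper factor of $J$, and the second only the lower one. Uniqueness of $T$ gives
$$T_\mu J'T_\mu^{-1}=J'K_\mu^{-1},\qquad T_\mu J''T_\mu^{-1}=K_\mu J''.\tag{2.8}$$
Suppose also that $b_\mu$ commutes with $J''$ and that $b_\mu J'b_\mu^{-1}=J'K_\mu^{-1}$. Uniqueness of the factorization with given $\pi B$ then gives
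$$B\prec J',\qquad J''\prec C,\qquad B\text{ commutes with }J'',\qquad C\text{ commutes with }J'.\tag{2.9}$$

### 2.d. Regular representation

On a $u$-module $M$, let $L^\pm$ denote $R^\pm$ with the second leg acting on $M$. Then
$$L_1^\pm L_2^\pm=\Delta L^\pm,\qquad L_1^-R^-(L_2^+)^{-1}=(L_2^+)^{-1}R^-L_1^- .\tag{2.10}$$

Let $\mathcal R$ be the vector space $\mathcal O_1\cong u^*$, and let $\mathsf g$ be the link acting on it by left multiplication. Let $x\in u$ act on components by $J\mapsto S(x)J$, where $S$ is the antipode. Then $\mathcal R$ is the dual of the regular module. It is free of rank one, because $u$ is a Frobenius algebra.

Applying both sides to the components of $J$ and using (2.1), one checks that $\mathsf g\,(1\otimes x)=(\Delta x)\,\mathsf g$. In particular
$$\mathsf g_2L_1^\pm=L_1^\pm R^\pm\mathsf g_2,\qquad\text{so that}\qquad \mathsf g\prec L^- .\tag{2.11}$$

## 3. Structure of the lattice Kac-Moody algebra

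### 3.a. Open and closed chains

An *open chain* is a sequence of links $J(0)\prec J(1)\prec\dots\prec J(j-1)$ in which non-neighbours commute. Let $\mathcal O_j$ be its universal algebra. It is graded by the root lattice, each $J(n)$ having total degree zero.

Ordering the links by (2.7) shows that $\dim\mathcal O_j\le(\dim u)^j$. The algebra is not zero. Indeed, by (2.11) it acts on $\mathcal R^{\otimes j}$ through $J(0)=\mathsf g^{(0)}$ and $J(n)=\mathsf g^{(n)}L^{-(n-1)}$, where the superscripts in brackets label the factors.

From now on $N\ge3$ is odd. The restricted lattice Kac-Moody algebra $\bar{\mathcal K}_N$ is generated by links $J(n)$, $n\in\mathbb Z_N$, with $J(n)\prec J(n+1)$ and with non-neighbours commuting. The one-site algebra $\bar{\mathcal K}_1$ is generated by the components of $m$, with
$$m_1R^-m_2=R\,\Delta m,\qquad \epsilon m=1 .\tag{3.1}$$

By (2.1) and (2.7), replacing two consecutive links $J\prec J'$ of an open chain by $J'J$ gives an open chain again. In particular $P=J(j-1)\cdots J(0)$ is a link. Let $j\ge2$, and move $J(n)_1$ through $P_2$ with (2.7) and (2.2). One finds that $P$ commutes with the interior links and that
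$$J(0)_1P_2=P_2J(0)_1R^-,\qquad J(j-1)_1P_2=R\,P_2J(j-1)_1 .\tag{3.2}$$

Take $j=N-1$, write $\mathcal O=\mathcal O_{N-1}$, and put
$$I(n)=J(n)\quad(0\le n\le N-2),\qquad I(N-1)=vP^{-1}.$$
Inverting (2.1) gives $P_1^{-1}P_2^{-1}=R^-\Delta P^{-1}$, so $I(N-1)$ is a link. Relations (3.2) say that $I(N-2)\prec I(N-1)\prec I(0)$. Thus the $I(n)$ satisfy the relations of $\bar{\mathcal K}_N$ inside $\mathcal O$.

### 3.b. Vacuum module

**(A)** *The algebra $\mathcal O$ is a full matrix algebra ${\rm End}\,W$, with $\dim W=(\dim u)^{(N-1)/2}$.*

To prove this, let $W$ be any simple $\mathcal O$-module. We first construct gauge transformations on it.

The torus that defines the grading of $\mathcal O$ is connected. It therefore fixes the isomorphism class of $W$ and acts on $W$ projectively. A projective representation of a torus lifts to a linear one, so $W$ is graded. Let $w_\mu$ act on vectors of degree $\beta$ by $\chi(\mu,\beta)^{-1}$. Then $w_\mu I(n)w_\mu^{-1}=K_\mu I(n)K_\mu^{-1}$ for all $n$. The operators $T_\nu(n)$ of the links $I(n)$ have degree zero, so they commute with $w_\mu$.

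Let $G_n^\mu$ denote the substitution
$$I(n-1)\mapsto K_\mu I(n-1),\qquad I(n)\mapsto I(n)K_\mu^{-1},$$
which leaves the other links unchanged. Conjugation by $w_\mu$ implements $\prod_nG_n^\mu$. By (2.6) and (2.8), $T_\mu(n)$ implements $G_n^\mu G_{n+1}^\mu$. Since $N$ is odd, the operator
$$b_\mu(n)\;\propto\;w_\mu\,\big(T_\mu(n+2)\,T_\mu(n+4)\cdots T_\mu(n+N-1)\big)^{-1}$$
implements $G_{n+1}^\mu$ alone.

The links in this product are pairwise non-adjacent. By (2.6), the $b_\mu(n)$ with fixed $n$ commute and form a projective representation of $\Lambda$. We may therefore normalize them to form a true representation.

Section 2 now provides Gauss pairs on $W$ with $I(n)=vB(n)C(n)$ and
$$B(n)\prec I(n+1),\qquad I(n-1)\prec C(n).\tag{3.3}$$
Moreover, $B(n)$ commutes with all links except $I(n),I(n+1)$, and $C(n)$ commutes with all links except $I(n-1),I(n)$.

Put $h(n)=I(n-1)\cdots I(0)$ for $1\le n\le N-1$. By (2.4) and (3.3),
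$$B(n-1)_1h(n)_2=R\,h(n)_2B(n-1)_1,\qquad h(n)_2C(n)_1=C(n)_1R^-h(n)_2 .$$
Both $B(n-1)$ and $C(n)$ commute with $h(n')$ for $n'\neq n$, because the two $R$-matrices cancel when $n'>n$.

Consider the invertible element
$$\mathbf h=h(1)_1\cdots h(N-1)_{N-1}\in u^{\otimes(N-1)}\otimes{\rm End}\,W .$$
Let $\mathcal I$ be the smallest subspace of $u^{\otimes(N-1)}$ with $\mathbf h\in\mathcal I\otimes{\rm End}\,W$. With an extra auxiliary leg $0$, we have
$$B(n-1)_0\,\mathbf h\,B(n-1)_0^{-1}=R_{0n}\mathbf h,\qquad C(n)_0^{-1}\,\mathbf h\,C(n)_0=R^-_{0n}\mathbf h .$$
The left hand sides lie in $u\otimes\mathcal I\otimes{\rm End}\,W$. By (ii), $\mathcal I$ is thus stable under left multiplication by $u_-$ and by $u_+$ in each leg. So $\mathcal I$ is a left ideal. As $1=\mathbf h^{-1}\mathbf h$ lies in $\mathcal I\otimes{\rm End}\,W$, it is the whole algebra.

The components of $\mathbf h$ therefore span a space of dimension $(\dim u)^{N-1}$. The surjection $\mathcal O\to{\rm End}\,W$ must then be injective, which proves (A).

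### 3.c. Decoupling of the last link

Write $B=B(N-1)$ and $C=C(N-1)$. Their components lie in $\mathcal O$, and $BC=P^{-1}$. In any algebra containing $\mathcal O$, put
$$J(N-1)=B\,m\,C .\tag{3.4}$$
By (3.3), $J(N-1)$ has the required relations with $J(0),\dots,J(N-2)$ if and only if $m$ commutes with $\mathcal O$. In that case (2.3) gives
$$J(N-1)_1J(N-1)_2=(\Delta'B)\;m_1R^-m_2\;\Delta C .\tag{3.5}$$
So $J(N-1)$ is a link if and only if $m$ obeys (3.1). We have obtained the main result.

**(B)** *For every simple $\mathfrak g$, every positive integer $k$ and every odd $N\ge3$, formula (3.4) defines an isomorphism*
$$\bar{\mathcal K}_N\cong{\rm End}\,W\otimes\bar{\mathcal K}_1 .$$
*The functor $M\mapsto W\otimes M$ is an equivalence from $\bar{\mathcal K}_1$-modules to $\bar{\mathcal K}_N$-modules.*

By (2.10), every $u$-module $M$ becomes a $\bar{\mathcal K}_1$-module through the formula of [17],
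$$m=v\,(L^+)^{-1}L^- .\tag{3.6}$$
We call the resulting $W\otimes M$ the modules with *integer momenta*. Changing the normalization of $b_\mu$ conjugates $m$ by some $K_\nu$ in the auxiliary leg. Since $m$ commutes with $\Delta K_\nu$, the isomorphism class of $W\otimes M$ does not change.

The three factors of
$$(L^+)^{-1}L^-=\bar R^{-1}\cdot R_0^{-2}\cdot R_0\bar R_{21}^{-1}R_0^{-1}$$
have auxiliary legs in $n_+$, $u_0$ and $n_-$. Hence the image of $\bar{\mathcal K}_1$ in $u$ is the subalgebra $u^{\rm ev}$ generated by the $F_i$, $K_{2\mu}$ and $K_{\alpha_i}^{-1}E_i$.

A non-zero $u^{\rm ev}$-submodule of $L(\lambda)$ contains a vector killed by all $E_i$. This is the highest weight vector, which generates $L(\lambda)$ under the $F_i$. Thus *all the modules $W\otimes L(\lambda)$ are irreducible.*

## 4. Irreducibility of the Bernard-Felder cohomology

In this section $\mathfrak g=sl(2)$ and $p=k+2$. Then $\Lambda=\mathbb Z_{4p}$ and $\dim u=4p^3$. We evaluate the auxiliary legs in $\mathbb C^2$, where $R^\pm$ are the matrices of [2]:
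$$R=q^{1/2}\begin{pmatrix}q^{-1}&0&0&0\\0&1&q^{-1}-q&0\\0&0&1&0\\0&0&0&q^{-1}\end{pmatrix},\qquad R^-=q^{-1/2}\begin{pmatrix}q&0&0&0\\0&1&0&0\\0&q-q^{-1}&1&0\\0&0&0&q\end{pmatrix}.$$
Matrix entries are written as superscripts. The algebra $\mathcal K_N$ of [2] is generated by $2\times2$ matrices $J(n)$. They obey (2.2), the neighbour and commutation relations of Section 3.a, and $J^{11}J^{22}-q^{-1}J^{21}J^{12}=q^{1/2}$. On one link these relations imply
$$\begin{gathered}J^{11}J^{22}=J^{22}J^{11}=q^{1/2}+q^{-1}J^{21}J^{12}=q^{5/2}+qJ^{12}J^{21},\\ J^{11}J^{12}=qJ^{12}J^{11},\qquad J^{22}J^{12}=qJ^{12}J^{22},\qquad J^{21}J^{22}=qJ^{22}J^{21}.\end{gathered}\tag{4.1}$$
In particular $J_1J_2\,\omega=R\,\omega$ for the invariant vector $\omega=e_1\otimes e_2-q\,e_2\otimes e_1$.

### 4.a. Wakimoto modules

We recall what is needed from Sections 8 and 9 of [2]. A Wakimoto module $\mathcal H$ is the tensor product of a space of dimension $(4p)^{(N-1)/2}$ with $N$ oscillator spaces. These have occupation numbers $s_n=0,\dots,p-1$, lowered by $\beta(n)$ and raised by $\Gamma(n)$. There are also invertible operators $\Theta(n)$ which preserve the occupation numbers and obey
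$$\Theta(n)\Theta(n+1)=q^{1/2}\Theta(n+1)\Theta(n),$$
$$\Theta(n)\beta(n)=q\,\beta(n)\Theta(n),\qquad\Theta(n)\beta(n+1)=q^{-1}\beta(n+1)\Theta(n).$$
Non-neighbouring $\Theta$'s commute, and so do the $\beta$'s. The operators $\Theta(n)^{4p}$ and $\Pi=q^{-1/2}\Theta(N-1)\cdots\Theta(0)$ are non-zero scalars. The currents act by
$$\begin{gathered}J^{12}(n)=-\Theta(n)\beta(n)+q^{-1/2}\Theta(n)^{-1}\beta(n+1)\,q^{-2s_n},\\ J^{21}(n)=q^{1/2}\Theta(n)^{-1}\Gamma(n),\qquad J^{22}(n)=q^{1/2}\Theta(n)^{-1}q^{-2s_n},\end{gathered}\tag{4.2}$$
and $J^{11}(n)$ is fixed by (4.1).

Fix the $\Theta(n)^{4p}$, and write $\mathcal H_{q^r}$ for the module with $\Pi=q^r$. The screening charge $Q$ raises $s=\sum s_n$ by one. For $0\le r\le p$, it gives homomorphisms of $\mathcal K_N$-modules
$$Q^r:\mathcal H_{q^r}\to\mathcal H_{q^{-r}},\qquad Q^{p-r}:\mathcal H_{q^{-r}}\to\mathcal H_{q^r},$$
and the kernel of each is the image of the other. The conjecture of [2] is that the non-zero kernels and cokernels are irreducible. It follows from the next statement.

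**(C)** *The module $\mathcal H$ is irreducible unless $\Pi^2=q^{2r}$ with $0<r<p$. For $0<r<p$, the submodules $\ker Q^r\subset\mathcal H_{q^r}$ and $\ker Q^{p-r}\subset\mathcal H_{q^{-r}}$ are irreducible, and so are the quotients by them. The two submodules have dimensions*
$$r\,(4p^3)^{(N-1)/2}\qquad\text{and}\qquad(p-r)\,(4p^3)^{(N-1)/2}.$$

For $r=0$ or $p$, each kernel or cokernel is zero or a whole module with $\Pi=\pm1$, which (C) covers.

### 4.b. Action of the open chain

We first present $\mathcal O$ by $2\times2$ matrices. A link evaluated in $\mathbb C^2$ satisfies (2.2) and $J_1J_2\omega=R\omega$, hence the relations of [2]. Its entry $J^{22}$ is a multiple of $T_\mu$ for a generator $\mu$ of $\Lambda$. The components of a link have degrees $j\alpha$ with $|j|<p$. Therefore
$$(J^{12})^p=(J^{21})^p=0,\qquad (J^{22})^{4p}=\kappa,\tag{4.3}$$
for a fixed number $\kappa\ne0$.

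The four entries generate $\mathcal O_1$. Indeed, the factors of a Gauss pair are obtained from $R=R_0\sum_j\gamma_jE^j\otimes F^j$ by applying an anti-homomorphism to one leg. The components of $X$ and $Y$ are thus multiples of powers of $J^{12}(J^{22})^{-1}$ and of $(J^{22})^{-1}J^{21}$.

Conversely, (4.1) and (4.3) leave at most $4p^3$ independent monomials on each link. By (A), the open chain relations of [2] together with (4.3) are a presentation of $\mathcal O$.

In $\mathcal H$, the two terms $A,A'$ of $J^{12}(n)$ satisfy $A'A=q^2AA'$ and $A^p=A'^p=0$. The $q$-binomial formula gives $J^{12}(n)^p=0$. Clearly $J^{21}(n)^p=0$, and $J^{22}(n)^{4p}$ is a non-zero scalar.

For diagonal numerical matrices $t(n)\in SL(2)$, $n\in\mathbb Z_N$, the substitution $J(n)\mapsto t(n+1)J(n)t(n)^{-1}$ is an automorphism of $\mathcal K_N$. It changes neither the submodules of $\mathcal H$ nor the product of all $J^{22}(n)$. We use it to arrange (4.3) for $n\le N-2$.

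Then $\mathcal O$ acts on $\mathcal H$. By (A), $\mathcal H=W\otimes M$ with $\dim M=p$. The argument of Section 3.c applies to the matrix $J(N-1)$, with no condition (4.3) on it. So $J(N-1)=BmC$, where the entries of $m$ act on $M$. The submodules of $\mathcal H$ are the $W\otimes M'$ with $M'$ invariant under these entries.

### 4.c. The multiplicity space

Grade everything by $s$, and put $\phi=(1+t+\dots+t^{p-1})(1+t^{-1}+\dots+t^{1-p})$. The graded dimensions of ${\rm End}\,\mathcal H$ and of $\mathcal O$ are $(4p)^{N-1}\phi^N$ and $(4p\,\phi)^{N-1}$. That of ${\rm End}\,M$ is therefore $\phi$.

Its constant term is $p=\dim M$, so the homogeneous components of $M$ are lines. Its top degree is $p-1$, so their degrees are consecutive. We write $M=M_0\oplus\dots\oplus M_{p-1}$. The entry $m^{21}$ raises the degree by one and $m^{12}$ lowers it by one.

By (4.2), the product of all $J^{22}(n)$ is a multiple of $q^{-2s}$. Since $J^{22}(N-1)=B^{22}m^{22}C^{22}$, it follows that $m^{22}=d\,q^{-2j}$ on $M_j$, for a constant $d$.

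To find $d$, apply the $22$ entry of
$$J(N-1)\cdots J(0)=B\,m\,B^{-1}$$
to a vector with $s=0$. All $12$ entries kill such vectors. The right hand side gives $d$. The left hand side gives
$$q^{N/2}\,\Theta(N-1)^{-1}\cdots\Theta(0)^{-1}=q\,\Theta(0)^{-1}\cdots\Theta(N-1)^{-1}.$$
Hence $d=q^{1/2}\Pi^{-1}$.

By (3.5) and the invariance of $\omega$, the relation $J_1J_2\omega=R\omega$ becomes $m_1R^-m_2\,\omega=R\,\omega$. Two of its components are
$$m^{11}m^{22}-q^2m^{12}m^{21}=q^3,\qquad q\,m^{21}m^{12}+(q-q^{-1})(m^{22})^2-q\,m^{22}m^{11}=-q^2 .$$
Let $f_j$ be the eigenvalue of $m^{12}m^{21}$ on $M_j$, and put $f_{-1}=0$. Then $m^{21}m^{12}=f_{j-1}$ on $M_j$. Eliminating $m^{11}$, we get
$$f_{j-1}-q^2f_j=(q-q^{-1})\big(q^2-q^{-4j}\Pi^{-2}\big),$$
whose solution is
$$f_j=-q\,\big(1-q^{-2j-2}\big)\big(1-q^{-2j-2}\,\Pi^{-2}\big).\tag{4.4}$$

The eigenvalues of $m^{22}$ are distinct, so every invariant subspace of $M$ is a sum of lines $M_j$. If $f_j\ne0$, it contains both or neither of $M_j$ and $M_{j+1}$.

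For $0\le j\le p-2$, (4.4) vanishes exactly when $\Pi^2=q^{2r}$ and $j=p-1-r$. This proves the first assertion of (C). It also shows that, for $\Pi^2=q^{2r}$, a proper non-zero invariant subspace is $M_0\oplus\dots\oplus M_{p-1-r}$ or $M_{p-r}\oplus\dots\oplus M_{p-1}$. In either case the subspace and the quotient are irreducible.

Let $0<r<p$. The kernel of $Q^r$ contains the vectors with maximal $s$. It is not all of $\mathcal H_{q^r}$, since it equals the image of $Q^{p-r}$, which contains no vector with $s=0$. Hence
$$\ker Q^r=W\otimes(M_{p-r}\oplus\dots\oplus M_{p-1}).$$
The same argument applies to $\mathcal H_{q^{-r}}$, where $\Pi^2=q^{2(p-r)}$. This proves (C).

## 5. Chiral fields at integer momenta

We return to general $\mathfrak g$. The chiral fields of [2] are matrices $g(n)$, $n\in\mathbb Z$, which satisfy (2.2) and
$$\begin{gathered}g(n)_1g(n')_2=g(n')_2\,g(n)_1R^\pm\qquad(n\gtrless n',\ |n-n'|<N),\\ g(n+1)=J(n)g(n),\qquad g(n+N)=g(n)\gamma,\qquad g(n)_1R\,\gamma_2=\gamma_2\,g(n)_1R^- .\end{gathered}\tag{5.1}$$
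We have absorbed a scalar into the monodromy $\gamma$. As with the currents, we take the $g(n)$ to be links. Substituting $J(n)=g(n+1)g(n)^{-1}$, one finds for $g=g(0)$ that
$$g\prec J(0),\qquad J(-1)_1g_2=R\,g_2J(-1)_1,\qquad g\text{ commutes with the other currents}.\tag{5.2}$$

On a module $W\otimes M$, write $g=B\tilde g$. By (3.3), the relations of $g$ with $J(0),\dots,J(N-2)$ say that $\tilde g$ acts on $M$ only. Then $g$ is a link if and only if $\tilde g$ is one. By (2.3), the remaining relation in (5.2) becomes
$$m_1R^-\tilde g_2=R\,\tilde g_2\,m_1 .\tag{5.3}$$
By (2.11) and (3.6), this is solved by $M=\mathcal R$ and $\tilde g=\mathsf g$.

**(D)** *The fields generated from $g(0)=B\mathsf g$ satisfy all relations (5.1) on*
$$\mathcal S=W\otimes\mathcal R\;\cong\;\bigoplus_{\lambda\in\Lambda}\big(W\otimes\mathcal P(\lambda)\big)^{\oplus\dim L(\lambda)},$$
*where $\mathcal P(\lambda)$ is the projective cover of $L(\lambda)$. If any non-zero finite-dimensional module with integer momenta carries chiral fields, then a multiple of it is isomorphic, as a module of the currents, to a multiple of $\mathcal S$. In particular it is not completely reducible.*

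By (5.2), the sequence $g(0),J(0),\dots,J(N-2)$ is an open chain. Blocking and (3.2) give the relations of $g(1)=J(0)g(0)$ with $J(0),\dots,J(N-2)$. It commutes with $J(-1)$, since the factors $R^{-1}$ and $R$ cancel. So $g(1)$ is a link and satisfies (5.2) shifted by one site. By induction the same holds for all $n\ge0$.

Let $v_{\mathcal R}$ be the ribbon element acting on $\mathcal R$. It commutes with the currents. Section 2.d gives $\mathsf g\,v_{\mathcal R}=v_{\mathcal R}\,m\,\mathsf g$, while $g(N)=Bm\,\mathsf g$. Hence
$$g(n+N)=v_{\mathcal R}^{-1}\,g(n)\,v_{\mathcal R},\tag{5.4}$$
which extends the shifted relations (5.2) to all $n$.

For $n<n'<n+N$, apply (3.2) to the open chain $g(n),J(n),\dots,J(n'-1)$. This gives the first line of (5.1). As the currents are periodic, $\gamma=g(n)^{-1}g(n+N)$ does not depend on $n$. Exchanging $g(n)_1$ with $g(n-1+N)_2=g(n-1)_2\gamma_2$ gives the last relation.

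For the converse, let $W\otimes M$ carry chiral fields, and evaluate the auxiliary leg of $\tilde g$ in the regular module $u$. By (ii), $R^{-1}m_1R^-$ is the action (3.6) on the tensor product $u\otimes M$. So (5.3) says that the invertible operator $\tilde g$ is an isomorphism of $u^{\rm ev}$-modules
$$M^{\oplus\dim u}\;\cong\;u\otimes M\;\cong\;u^{\oplus\dim M}.$$

Finally, $u$ is not completely reducible over $u^{\rm ev}$. Its quotient, the Verma module of highest weight zero, maps onto the trivial module. This map does not split, because $F_i$ kills no vector with a non-zero top component. This proves (D).

By (5.4), a full turn around the lattice is implemented by the ribbon element. Its eigenvalues are $e^{2\pi ih_\lambda}$, where $h_\lambda=(\lambda,\lambda+2\rho)/2(k+h^\vee)$ are the Sugawara weights of the continuum theory.

## 6. Fusion

Let $M$ and $M'$ be $u$-modules. Consider currents $J(n)$ on $W\otimes M$ and $J'(n)$ on $W'\otimes M'$, for lattices of odd lengths $N,N'\ge3$. The last link of the first lattice has the factorization
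$$J(N-1)=v\tilde B\tilde C,\qquad\tilde B=B(L^+)^{-1},\qquad\tilde C=L^-C,$$
where $L^\pm$ act on $M$. Cut the second lattice at a site and insert it between these two factors. We obtain $N''=N+N'-1$ matrices
$$J(0),\dots,J(N-2),\quad J'(0)\tilde C,\quad J'(1),\dots,J'(N'-2),\quad\tilde BJ'(N'-1).\tag{6.1}$$

**(E)** *The matrices (6.1) satisfy the relations of $\bar{\mathcal K}_{N''}$. The resulting module is isomorphic to $W''\otimes(M\otimes M')$, where $W''$ is the vacuum module for $N''$ sites.*

By (2.3) and (3.3), the sequence
$$J(0),\dots,J(N-2),\quad J'(0)C,\quad J'(1),\dots,J'(N'-2)$$
is an open chain on $W\otimes W'$. This space has the dimension of $W''$, so by (A) it is $W''$. The product of the links is $P'CP$, whose inverse is $BB'\cdot C'$.

By (2.5), the operators $b_\mu b'_\mu$ leave $J'(0)C$ unchanged. They therefore implement $G_0^\mu$, and we may use the pair $(BB',C')$ in (3.4). By (ii), the last link of $W''\otimes(M\otimes M')$ is then
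$$BB'\,(L^+)^{-1}m'L^-\,C' .$$

Let $B'_M$ denote $B'$ with its auxiliary leg acting on $M$. Relations (2.3) and (3.3), with one leg on $M$, read
$$B'_MB'(L^+)^{-1}=(L^+)^{-1}B'B'_M,\qquad B'_ML^-C'=C'B'_M,\qquad B'_MJ'(0)=J'(0)L^-B'_M .\tag{6.2}$$
So conjugation by $B'_M$ sends $J'(0)C$ to $J'(0)\tilde C$, and it sends the last link to $\tilde B\,B'm'C'=\tilde BJ'(N'-1)$. It fixes the other links. The result is (6.1), which proves (E).

## 7. Lattice conformal symmetry

A lattice conformal transformation is an increasing map $D:\mathbb Z\to\mathbb Z$ with $D(n+N')=D(n)+N$, where $N'\le N$. It replaces $g(n)$ by $g(D(n))$, and the currents by the block currents $J(D(n+1)-1)\cdots J(D(n))$ [2]. We treat $N'<N$ first, and then the rigid rotations $N'=N$.

### 7.a. Local factors

Let $N\ge5$. For an element $\sigma\in\mathcal O_4$, write $\sigma(n)$ for the same function of the four currents $J(n-1),\dots,J(n+2)$.

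**(F)** *There is an invertible $\sigma\in\mathcal O_4$, independent of $N$, such that conjugation by $\sigma(n)$ acts as*
$$J(n-1)\mapsto J(n)J(n-1),\qquad J(n+1)J(n)\mapsto J(n+1)\tag{7.1}$$
*and fixes the currents other than $J(n-1),J(n),J(n+1)$. On $\mathcal S$ it sends $g(n)$ to $g(n+1)$ and fixes $g(n')$ for $n'\not\equiv n,n+1 \pmod N$. For $N'<N$, the block currents and fields of any two maps $D$ are conjugate by a product of the $\sigma(n)^{\pm1}$.*

Let $\Lambda$ act on $\mathcal O_3$ by $J(0)\mapsto J(0)K_\mu^{-1}$. We claim that $\mathcal O_3\rtimes\Lambda$ is a full matrix algebra.

The links $J(1),J(2)$ generate the matrix algebra $\mathcal O_2$. Let $B$ be the upper factor given by Section 3.c for this chain. Then $B^{-1}J(0)$ is a link. It commutes with $\mathcal O_2$, and so does $\Lambda$. By Section 2.b, $\mathcal O_3\rtimes\Lambda$ is a quotient of $\mathcal O_2\otimes\mathcal L$, which proves the claim.

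Now let $b,B,C$ refer to $\mathcal O_4$. There are two unital homomorphisms $\mathcal O_3\rtimes\Lambda\to\mathcal O_4$. Both send $\mu$ to $b_\mu$, and they send the three links to
$$\big(J(0),\,J(2)J(1),\,J(3)\big)\qquad\text{and}\qquad\big(J(1)J(0),\,J(2),\,J(3)\big).$$
Both algebras are full matrix algebras. By the Skolem-Noether theorem, some $\sigma\in\mathcal O_4$ conjugates the first homomorphism into the second. This gives (7.1).

The element $\sigma$ commutes with $P$ and with $b$, hence with $B$ and $C$. By (3.3), the elements $B^{-1}J(n-2)$, $J(n+3)C^{-1}$ and $B^{-1}g(n-1)$ commute with the four currents. For $N=5$, the first two are replaced by the single element $m$ of (3.4). So $\sigma(n)$ commutes with $J(n-2)$, $J(n+3)$ and $g(n-1)$. The action on the other fields follows from (7.1).

Thus $\sigma(n)$ moves a value $n$ of $D$ to $n+1$, provided that $n+1$ is not a value. Given two maps $D$ and $D'$, it remains to reach $D''=\max(D,D')$ from each by such moves.

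Suppose $D(i)<D''(i)$. If $D(i+1)=D(i)+1$, the same inequality holds at $i+1$. Since $N'<N$, repeating this leads to a value that can be raised without exceeding $D''$. Finitely many moves then reach $D''$, which proves (F).

### 7.b. Rigid rotation

The substitution $I(n)\mapsto I(n+1)$, $0\le n\le N-2$, is an endomorphism of the matrix algebra $\mathcal O$. It is therefore conjugation by some $U_W\in\mathcal O$, and it sends $I(N-1)$ to $I(0)$. In particular $U_W^N$ is a scalar. We may thus normalize the $b(n)$ so that $U_Wb(n)U_W^{-1}=b(n+1)$.

For a $u$-module $M$, put
$$U=\big(C(0)_M\,B(N-1)_M\big)^{-1}U_W ,$$
where the subscript again means that the auxiliary leg acts on $M$.

**(G)** *On $W\otimes M$ one has $UJ(n)U^{-1}=J(n+1)$, and $U$ is the action of an element of $\bar{\mathcal K}_N$. For $N\ge5$,*
$$U=\sigma(0)\,\sigma(1)\cdots\sigma(N-2)\;U_\partial ,$$
*where the boundary factor $U_\partial$ commutes with $J(0),\dots,J(N-3)$ and with $J(N-1)J(N-2)$.*

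Let $\varrho_n$ be the representation obtained from the links $I$ by replacing $I(n)$ with $B(n)\,m\,C(n)$. The currents on $W\otimes M$ are those of $\varrho_{N-1}$. Conjugation by $U_W$ sends $\varrho_{N-1}(J(n))$ to $\varrho_0(J(n+1))$.

By (6.2), conjugation by $B(N-1)_M$ turns $\varrho_{N-1}$ into the representation whose two modified links are
$$(L^+)^{-1}I(N-1)\qquad\text{and}\qquad I(0)L^- .$$
For the pair $B(0),C(0)$, relations (2.3) and (3.3) give
$$B(L^+)^{-1}C_M=C_MB,\qquad L^-C\,C_M=C_MC\,L^-,\qquad I(N-1)\,C_M=C_M(L^+)^{-1}I(N-1).$$
So conjugation by $C(0)_M^{-1}$ turns $\varrho_0$ into the same representation. This proves that $U$ shifts the currents.

It remains to show that the auxiliary leg of $C(0)B(N-1)$ lies in $u^{\rm ev}$. For the factors $C(0)c(0)^{-1}$ and $b(N-1)^{-1}B(N-1)$, this follows from (i) and (2.3).

Both $c_\mu(n)$ and $b_\mu(n-1)$ implement $G_n^\mu$. Hence $c_\mu(n)=\eta(\mu)\,b_\mu(n-1)$ for a character $\eta$ independent of $n$. The remaining factor is
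$$c(0)\,b(N-1)=\sum_\mu e_\mu\otimes\eta(\mu)\,b_{2\mu}(N-1).$$
Its auxiliary leg lies in the span of the $K_{2\nu}$ provided that $\eta(z)=1$ whenever $2z=0$.

Such a weight $z$ defines a one-dimensional $u$-module, on which $v=\pm1$. In this auxiliary module $I(n)=v\,\eta(z)\,b_z(n)b_z(n-1)$, and $b_z(n)^2=1$. The identity $I(N-1)\cdots I(0)=v$ becomes $v^N\eta(z)^N=v$. As $N$ is odd and $\eta(z)=\pm1$, we get $\eta(z)=1$. So $U$ lies in the image ${\rm End}\,W\otimes u^{\rm ev}$ of $\bar{\mathcal K}_N$.

Finally, by (F), the product $\sigma(0)\cdots\sigma(N-2)$ moves the sites $0,\dots,N-2$ forward by one step. It acts on their block currents exactly as $U$ does. This gives the stated property of $U_\partial$ and completes the proof of (G).
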